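\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Bin}{Bin}

\title{A short proof of the Erd\H os--Littlewood--Offord theorem\\ with arbitrary probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X = a_1\xi_1 + \dots + a_n\xi_n$, where the $a_i$ are nonzero reals and the $\xi_i \sim \Ber(p)$ are independent. Singhal proved that the largest point probability of $X$ is maximized by coefficients in $\{-1,1\}$. We give a short, self-contained proof. It uses a random ordering of the coefficients and one observation about unimodal sequences: any set of indices can be slid toward the peak until it is consecutive, and no term decreases in the process.
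\end{abstract}

\section{Introduction}

Littlewood--Offord theory asks how likely a weighted sum
\[
X = \sum_{i=1}^n a_i\xi_i
\]
of independent random variables is to take any one value, given only that the real weights $a_i$ are nonzero. For $\xi_i \sim \Ber(1/2)$, Erd\H os \cite{erdos} deduced the sharp bound $\binom{n}{\lfloor n/2\rfloor}/2^n$ from Sperner's theorem. Fox, Kwan, and Sauermann \cite{fks} raised the same question for $\xi_i \sim \Ber(p)$. Here the signs of the weights matter, because $\xi_i$ and $1-\xi_i$ need not have the same distribution. Singhal \cite{singhal} gave the following answer.

\begin{thm}[Singhal]\label{main}
Let $n \ge 1$ and $0 \le p \le 1$. Suppose that $a_1,\dots,a_n$ are nonzero reals, exactly $\ell$ of which are positive, and that $\xi_1,\dots,\xi_n \sim \Ber(p)$ are independent. Then $X = \sum_{i=1}^n a_i\xi_i$ satisfies
\begin{equation}\label{bound}
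\Pr(X = x) \le \max_{y \in \Z}\, \Pr\bigl(\Bin(\ell,p) - \Bin(n-\ell,p) = y\bigr)
\end{equation}
for every $x \in \R$. In particular, the maximum of $\Pr(X=x)$ over all $x$ and all nonzero coefficients is
\[
\max_{0 \le \ell \le n}\, \max_{y \in \Z}\, \Pr\bigl(\Bin(\ell,p) - \Bin(n-\ell,p) = y\bigr),
\]
and it is attained with every $a_i \in \{-1,1\}$.
\end{thm}

Ju\v{s}kevi\v{c}ius and Kurauskas \cite{jk} independently determined this maximum for even $n$, and for $n$ sufficiently large in terms of $p$. We know of two routes that work for all $n$. The first is Singhal's. He proves a shadow inequality for subset sums, and uses it in an induction to write their distributions as convex combinations of ``pure'' ones. He then finds the structure of an optimal pure pair by a local improvement argument and two further inductions.

The second route is through Sperner theory. Replacing $\xi_i$ by $1-\xi_i$ whenever $a_i<0$ turns the event $X=x$ into an antichain in $\{0,1\}^n$, under a product measure with unequal marginals. Yehuda and Yehudayoff \cite{yy} proved an LYM inequality for such measures. It shows that no antichain outweighs the heaviest level, which gives (\ref{bound}). On this route the work lies in coupling the conditional measures on consecutive levels. This is done in \cite{yy} by writing down transition probabilities in terms of symmetric polynomials and verifying both marginals; see also the earlier coupling of Broman, van de Brug, Kager, and Meester \cite[Lemma 2.2]{bbkm}. One can instead invoke the product theorem for normal posets with log-concave level weights, due to Harper \cite{harper} and Hsieh and Kleitman \cite{hk} (see \cite{engel}).

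The proof below needs no induction, extremal argument, coupling of nonuniform levels, or log-concavity, and it quotes no other result. We put the positive and the negative coefficients in random order, which expresses $\Pr(X=x)$ as the average weight of an increasing sequence of points in a grid. We then slide these points onto a single diagonal, whose weight is one of the probabilities on the right of (\ref{bound}).

The splitting by sign, the weighted sum in (\ref{average}) below, and the idea of exploiting unimodality all come from \cite{singhal}. Random orderings are Lubell's device \cite{lubell}. Ai, Ku\v{z}elka, and Pelekis \cite[Section 4]{akp} apply them separately to the two sign classes, as we do, in a problem on sampling without replacement. Our contribution is to observe that after this step the theorem follows at once from the elementary Lemma \ref{slide}.

\subsection*{Notation}
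We write $\Ber(p)$ and $\Bin(\ell,p)$ for Bernoulli and binomial random variables, and the two binomials in (\ref{bound}) are independent. A function $f\colon \Z \to \R$ is \emph{unimodal} if it has a \emph{peak}, meaning an integer $\mu$ such that $f$ is nondecreasing on $\{k \le \mu\}$ and nonincreasing on $\{k \ge \mu\}$. The mass function $f$ of $\Bin(\ell,p)$ is unimodal. Indeed, for $p \in \{0,1\}$ it is a point mass, and otherwise the ratio $f(k+1)/f(k) = \frac{(\ell-k)p}{(k+1)(1-p)}$ decreases on the support of $f$.

\section{Proof of Theorem \ref{main}}\label{proof}

Relabel so that the positive coefficients are $a_1,\dots,a_\ell$, and put $m = n-\ell$. Let $K = \xi_1+\dots+\xi_\ell$ and $J = \xi_{\ell+1}+\dots+\xi_n$. These are independent binomial random variables; call their mass functions $f$ and $g$.

List $a_1,\dots,a_\ell$ in uniformly random order, and let $0 = r_0 < r_1 < \dots < r_\ell$ be the partial sums of the list. Independently, do the same with $|a_{\ell+1}|,\dots,|a_n|$ to obtain $0 = s_0 < s_1 < \dots < s_m$. Given $K=k$ and $J=j$, the indices $i$ with $\xi_i=1$ form a uniformly random $k$-subset of the first block and an independent uniformly random $j$-subset of the second. The first $k$ and first $j$ entries of our two lists are subsets of just this kind, so the conditional distribution of $X$ is that of $r_k-s_j$. Hence
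\begin{equation}\label{average}
\Pr(X=x) = \E \sum_{k,j\,:\; r_k - s_j = x} f(k)\,g(j),
\end{equation}
where the expectation is over the two orderings. It suffices to bound the sum for each fixed pair of orderings.

\begin{lem}\label{slide}
If $f\colon\Z\to\R$ is unimodal and $k_1<\dots<k_t$ are integers, then there is an integer $u$ such that $f(k_i) \le f(u+i)$ for all $1 \le i \le t$.
\end{lem}

\begin{proof}
Let $\mu$ be a peak of $f$, let $c$ be the number of $i$ with $k_i \le \mu$, and take $u = \mu-c$. If $i \le c$, then $k_i<\dots<k_c\le\mu$, so $k_i \le \mu-(c-i) = u+i \le \mu$. If $i>c$, then $\mu<k_{c+1}<\dots<k_i$, so $k_i \ge \mu+(i-c) = u+i > \mu$. In both cases $u+i$ lies between $k_i$ and the peak.
\end{proof}

Now fix the orderings. Any two solutions $(k,j)$ and $(k',j')$ of $r_k-s_j=x$ satisfy $r_k-r_{k'} = s_j-s_{j'}$, so $k-k'$ and $j-j'$ are both positive, both negative, or both zero. The solutions can therefore be listed as $(k_1,j_1),\dots,(k_t,j_t)$ with $k_1<\dots<k_t$ and $j_1<\dots<j_t$. Apply Lemma \ref{slide} to $f$ and the $k_i$, and again to $g$ and the $j_i$. We obtain integers $u$ and $v$ such that
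\[
\sum_{i=1}^t f(k_i)\,g(j_i) \;\le\; \sum_{i \in \Z} f(u+i)\,g(v+i) \;=\; \Pr(K-J = u-v) \;\le\; \max_{y\in\Z}\, \Pr(K-J=y).
\]
By (\ref{average}), this proves (\ref{bound}). The last sentence of the theorem follows because $X = K-J$ when all the coefficients are $\pm1$. \qed

\section{Concluding remarks}

The same proof bounds small intervals. Let $\delta = \min_i |a_i|$. If $(k,j) \ne (k',j')$ with $k \le k'$ and $j \ge j'$, then $r_{k'}-s_{j'} \ge r_k-s_j+\delta$. So the pairs with $x \le r_k-s_j < x+\delta$ again increase strictly in both coordinates, and the right side of (\ref{bound}) is also an upper bound for $\Pr(x \le X < x+\delta)$.

The proof also uses little about the distribution of the $\xi_i$. Suppose only that $(\xi_1,\dots,\xi_\ell)$ and $(\xi_{\ell+1},\dots,\xi_n)$ are independent $\{0,1\}$-valued vectors, that each is exchangeable, and that their sums $K$ and $J$ have unimodal mass functions. Then Section \ref{proof} still gives
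\[
\Pr(X=x) \le \max_{y \in \Z}\, \Pr(K-J=y).
\]
In this generality the LYM inequality $\sum_y \Pr(X=x \mid K-J=y) \le 1$, on which the second route of the introduction rests, is false. For example, take $(a_1,a_2,a_3) = (1,1,-2)$ and $x=0$, let $K$ equal $0,1,2$ with probabilities $\frac14,\frac14,\frac12$, and let $J \sim \Ber(1/2)$. The terms $y=0$ and $y=1$ then add up to $\frac12+\frac23>1$. Thus the sliding argument bypasses the LYM inequality altogether. On the other hand, the inequality of \cite{yy} allows every $\xi_i$ to have its own parameter, a case that our argument does not cover.

Finally, Theorem \ref{main} leaves a maximization over $\ell$, which we have not addressed. It is solved for even $n$, and studied asymptotically for odd $n$, in \cite[Section 3]{singhal}.

\end{document}
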